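\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry,hyperref}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\PB}{\ensuremath{(\mathrm{P}_B)}}
\newcommand{\PS}{\ensuremath{(\mathrm{P}_S)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{nota}[thm]{Notation}

\begin{document}

\title[The Alvarez--Deroin mechanism in higher dimension]{Failure of the Alvarez--Deroin mechanism in every dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarez and Deroin proved the structural stability of the Jouanolou foliation of degree two on $\Pp^2$ by showing that a convexity condition on the leaves makes a gradient flow transversely contracting. Gehlawat asked whether this mechanism has an analogue for foliations by curves on $\Pp^n$. We show that for all $n\geq 3$ and all degrees $d\geq 2$ the same condition forces transverse expansion, in at least $\lfloor (n-1)/2\rfloor$ directions and at rate at least $(d-1)/2$. We also show that if the saddle set of the flow is hyperbolic with $j$ expanding transverse directions, then $n=2j+2$.
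\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec: introduction}

All foliations in this paper are holomorphic and have one-dimensional leaves.

Alvarez and Deroin \cite{AD25} proved that the Jouanolou foliation of degree two on $\Pp^2$ is structurally stable. Gehlawat \cite{Geh26} extended their theorem to all degrees by replacing the Euclidean norm with adapted homogeneous potentials. The resulting Fatou--Julia decomposition is studied further in \cite{FJ26}. In \cite[Problem 10.4]{Geh26}, Gehlawat asks whether the Alvarez--Deroin mechanism has an analogue on $\Pp^n$ for $n>2$. We show that its central step, transverse contraction, is impossible in each of these dimensions.

Let us recall the mechanism; precise definitions are in Section \ref{sec: preliminaries}. Let $V$ be a homogeneous vector field of degree $d\geq2$ on $\Cc^{n+1}$ which vanishes only at the origin. It defines a foliation $\Ff$ on $\Pp^n$ with finite singular set $S$. Let $u$ be a potential, for instance $u=\log\|x\|$. The gradient of $u$ along the complex orbits of $V$ induces a real flow $\varphi$ on $\Pp^n$ which is tangent to $\Ff$. We orient it so that $u$ increases. Its fixed points are the points of $S$ and the points of the critical set $B=\{Vu=0\}$. The two hypotheses are the following.
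\begin{itemize}
\item[\PB] Every critical point of $u$ along an orbit of $V$ is a non-degenerate local minimum.
\item[\PS] Every point of $S$ is a hyperbolic sink of $\varphi$.
\end{itemize}
Under \PB, the trajectories which come from $B$ fill an open set $\Omega$, the \emph{Fatou set}. Under both hypotheses, the trajectories which neither come from $B$ nor go to $S$ form a compact set $K$, the \emph{saddle set}. When $V$ is divergence free, the holonomy of $\Ff$ along these trajectories contracts transverse volume (Lemma \ref{lem: volume}). For $n=2$ this means that it contracts transverse distances. This is the source of the hyperbolicity of $K$ in \cite{AD25}, and hence of structural stability.

For $n\geq 3$ one could hope to find examples in which the holonomy still contracts all transverse directions. There are none. In the next statement, Lyapunov exponents are computed with $u$ as the time variable.

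\begin{thm}\label{thm: main}
Let $n\geq 3$, $d\geq 2$, and $k:=\lfloor (n-1)/2\rfloor$. Assume that $(V,u)$ satisfies \PB\ and \PS. Then $K$ carries an ergodic $\varphi$-invariant probability measure whose transverse Lyapunov exponents $\chi_1\geq\dots\geq\chi_{n-1}$ satisfy
$$\chi_1+\dots+\chi_k\geq k\cdot\frac{d-1}{2}.$$
In particular $K\neq\emptyset$, and the flow on $K$ is not transversely contracting, not even almost everywhere for each invariant measure.
\end{thm}

One may next ask for a hyperbolic saddle set with both contracting and expanding transverse directions. The number of each is then determined by $n$.

\begin{thm}\label{thm: index}
Let $n\geq 3$ and $d\geq 2$. Assume that $(V,u)$ satisfies \PB\ and \PS, and that $K$ is a hyperbolic set of $\varphi$ whose unstable bundle has constant rank. Let $j$ be the number of expanding complex directions transverse to $\Ff$. Then $n=2j+2$. In particular, there is no such pair $(V,u)$ when $n$ is odd.
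\end{thm}

The examples of \cite{AD25,Geh26} have $(n,j)=(2,0)$. Both theorems rest on the following result, which makes no assumption on the type of the singular points. For $x\in\Omega$, let $\Delta(x)$ be the increase of $u$ along the trajectory from $B$ to $x$, and let $J_x$ be the derivative of the holonomy along this trajectory. We write $\sigma_1\geq\sigma_2\geq\cdots$ for singular values.

\begin{thm}\label{thm: expansion}
Let $n\geq 3$, $d\geq 2$, and $k:=\lfloor (n-1)/2\rfloor$. Assume that $(V,u)$ satisfies \PB. Then for every $0<\gamma<d-1$,
$$\sup_{x\in\Omega}\ \sigma_k(J_x)\,e^{-\gamma\Delta(x)/2}=+\infty.$$
\end{thm}

The idea is as follows. Since $d\geq 2$, solutions blow up in finite time, so each orbit through $B$ has a finite diameter in the plane of complex time. If the holonomy were bounded, the blow-up times would depend holomorphically on the orbit. The logarithm of the diameter would then be plurisubharmonic and homogeneous of negative degree. For $n\geq 3$ the set $B$ has complex tangent directions, and these contradict the maximum principle.

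\medskip

\noindent\textit{Related work.} The conditions \PB\ and \PS, the flow, and the planar versions of Lemmas \ref{lem: volume} and \ref{lem: leafwise} are due to Alvarez and Deroin \cite{AD25}. General potentials come from \cite{Geh26}; ours are smooth and strictly plurisubharmonic modulo the radial direction. For linear vector fields, the manifold of minima goes back to \cite{CKP78,LV97}. The subharmonicity of the logarithm of the diameter of a holomorphically varying compact set is classical in the theory of analytic multifunctions. Our penalization is modelled on the doubling of variables for viscosity solutions \cite{CIL92}. Proposition \ref{prop: large leaves} adapts the join construction of Deligne for the Fulton--Hansen connectedness theorem (see \cite{FL81}).

We also note an elementary reason to expect mixed behaviour. If the eigenvalues at a sink have pairwise non-real ratios, then the local holonomies of its $n$ separatrices have different numbers of contracting multipliers. This observation gives no universal rate and says nothing about other singular points. We do not use it.

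Our results answer \cite[Problem 10.4]{Geh26} negatively for the mechanism described above. They do not show that $\Pp^n$ has no structurally stable foliation, and they leave the following questions open.

\begin{ques}
Let $d\geq 2$.
\begin{enumerate}
\item Can \PB\ hold on $\Pp^n$ for some $n\geq4$?
\item If so, can $K$ be a union of hyperbolic sets of different indices, and can this lead to structural stability?
\end{enumerate}
\end{ques}

\noindent\textit{Structure of the paper.} Section \ref{sec: preliminaries} fixes the definitions. Section \ref{sec: fatou} introduces coordinates on the Fatou set, which are used in Section \ref{sec: expansion} to prove Theorem \ref{thm: expansion}. Section \ref{sec: large} shows that certain immersed submanifolds of dimension greater than $n/2$ must accumulate on $B$. Theorems \ref{thm: main} and \ref{thm: index} are proved in Section \ref{sec: saddle}.

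\section{Preliminaries}\label{sec: preliminaries}

\subsection{Notation}

\begin{nota}
Let $E:=\Cc^{n+1}\setminus\{0\}$ and let $\pi\colon E\to\Pp^n$ be the projection. For $A\subset\Pp^n$ we put $\hat A:=\pi^{-1}(A)$. The Levi form of a real function $f$ is $\Ll f(\xi):=\sum f_{i\bar\jmath}\,\xi_i\bar\xi_j$.

We fix a homogeneous polynomial vector field $V$ of degree $d\geq 2$ without zeros on $E$, and put $m:=d-1$. The set $S:=\{\pi(x)\mid V(x)\in\Cc x\}$ is the fixed locus of an endomorphism of $\Pp^n$ of degree $d$, so it is finite and non-empty. The local complex flow of $V$ satisfies
\begin{equation}\label{eq: scaling}
\exp(\lambda^{-m}tV)(\lambda x)=\lambda\exp(tV)(x),\qquad\lambda\in\Cc^*.
\end{equation}
Its orbits project to the leaves of a foliation $\Ff$ on $\Pp^n\setminus S$, with normal bundle $N:=T\Pp^n/T\Ff$.
\end{nota}

\begin{defn}
A \emph{potential} is a smooth function $u\colon E\to\Rr$ such that $u(\lambda x)=u(x)+\log|\lambda|$, and $\Ll u(\xi)>0$ at $x$ for all $\xi\notin\Cc x$. It defines a K\"ahler metric on $\Pp^n$ by $|\pi_*\xi|^2=\Ll u(\xi)$. We give $N$ the quotient metric.

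We put $G:=Vu=\sum V_i\,\partial u/\partial x_i$. Then $G(\lambda x)=\lambda^mG(x)$, so $G$ is a smooth section of $\mathcal{O}(m)$. Its zero set is the \emph{critical set} $B\subset\Pp^n$.
\end{defn}

The set $B$ is non-empty because $\mathcal{O}(m)$ is topologically non-trivial. It is disjoint from $S$, because $V(x)=\kappa x$ implies $G(x)=\kappa/2\neq0$.

\subsection{The gradient flow and its holonomy}

\begin{defn}
The \emph{gradient flow} $\varphi_s$, $s\in\Rr$, is the flow of
$$\dot x=e^{-2mu(x)}\,\overline{G(x)}\,V(x).$$
It commutes with the action of $\Cc^*$. Hence it is complete and descends to a flow on $\Pp^n$, which we also denote by $\varphi_s$. Along its trajectories,
$$\dot u=2e^{-2mu}|G|^2.$$
\end{defn}

The trajectory from $x$ to $\varphi_s(x)$ is the orbit of $V$ followed along the path of complex times $c_x(r):=\int_0^r(e^{-2mu}\overline G)(\varphi_{r'}(x))\,dr'$, $0\leq r\leq s$. Following the nearby orbits along the same path defines a germ of biholomorphism $\Phi\colon(E,x)\to(E,\varphi_s(x))$ which commutes with $\exp(tV)$. For $x'$ near $x$, the path $c_{x'}$ is uniformly close to $c_x$. Therefore
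\begin{equation}\label{eq: compare}
\varphi_s(x')=\Phi\Big(\exp\big((c_{x'}(s)-c_x(s))V\big)(x')\Big).
\end{equation}
We have $D\Phi(V)=V$, and differentiating \eqref{eq: scaling} in $\lambda$ gives $D\Phi(x)\in\varphi_s(x)+\Cc V$. So, if $\pi(x)\notin S$, then $D\Phi$ induces a complex linear map
$$J^s_x\colon N_{\pi(x)}\to N_{\pi(\varphi_s(x))}.$$
This is the derivative of the holonomy of $\Ff$. By \eqref{eq: compare} it is also the map induced by $D\varphi_s$, so it depends only on $\pi(x)$ and is a cocycle.

\begin{defn}
Let $\mu$ be an ergodic invariant probability measure with compact support in $\Pp^n\setminus(B\cup S)$. Its \emph{transverse Lyapunov exponents} are the $n-1$ Lyapunov exponents of the complex cocycle $J^s$, divided by $\int\dot u\,d\mu>0$.
\end{defn}

The next lemma is not needed for the proofs. We include it to explain the planar case. It also shows that the exponents in Theorem \ref{thm: main} add up to $-(d+n)$ when $V$ is divergence free.

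\begin{lem}\label{lem: volume}
Assume that $V$ is divergence free. If $\pi(x)$ and $\pi(\varphi_s(x))$ lie in a fixed compact subset of $\Pp^n\setminus S$, then
$$|\det J^s_x|\asymp e^{-(d+n)(u(\varphi_s(x))-u(x))}.$$
\end{lem}
\begin{proof}
The map $\Phi$ preserves $\det(x,V,\xi_1,\dots,\xi_{n-1})$. Over the compact set, the modulus of this determinant is comparable to $e^{(1+d+(n-1))u}$ times the norm of $\xi_1\wedge\dots\wedge\xi_{n-1}$ in $\det N$.
\end{proof}

\section{Coordinates on the Fatou set}\label{sec: fatou}

In this section and the next we assume \PB.

For $b\in\hat B$, the map $t\mapsto G(\exp(tV)b)$ has invertible real derivative at $t=0$. So $\hat B$ is a submanifold of real codimension two, transverse to $\Cc V$. By \eqref{eq: scaling} and the compactness of $B$, there is $r>0$ with the following two properties. The map $(b,t)\mapsto\exp(tV)b$ is a diffeomorphism from $\{b\in\hat B,\ |t|e^{mu(b)}<r\}$ onto a neighbourhood of $\hat B$. Moreover, $u(\exp(tV)b)$ is a strictly convex function of $t$ there.

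Fix $\delta_0>0$ so small that the part of this neighbourhood where $u(\exp(tV)b)-u(b)\leq\delta_0$ is compact modulo $\Cc^*$. Let $\hat\Nn$ be the part where the inequality is strict, and let $\Nn:=\pi(\hat\Nn)$. The backward trajectory of $\exp(tV)b\in\hat\Nn$ stays in $\hat\Nn$ and converges to $b$.

\begin{defn}
The \emph{Fatou set} is the open set $\Omega:=\bigcup_{s\geq0}\varphi_s(\Nn)$. It is disjoint from $S$. For $x\in\hat\Omega$ we put
$$\beta(x):=\lim_{s\to-\infty}\varphi_s(x),\qquad \tau(x):=\int_{-\infty}^0(e^{-2mu}\overline G)(\varphi_s(x))\,ds,$$
and $v:=u\circ\beta$, $\Delta:=u-v\geq0$.
\end{defn}

On $\hat\Nn$ the pair $(\beta,\tau)$ is the pair of coordinates $(b,t)$. Hence all these functions are smooth. The functions $\Delta$ and $|\tau|e^{mv}$ are $\Cc^*$-invariant.

\begin{lem}\label{lem: chart}
Let $x\in\hat\Omega$ and $b:=\beta(x)$. There is a unique germ of biholomorphism $\Phi_x\colon(E,b)\to(E,x)$ such that, for $z$ near $b$ and $t$ near $0$,
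$$\beta\big(\exp(tV)\Phi_x(z)\big)=\beta(z),\qquad\tau\big(\exp(tV)\Phi_x(z)\big)=\tau(z)+\tau(x)+t.$$
\end{lem}
\begin{proof}
If $x\in\hat\Nn$, take $\Phi_x:=\exp(\tau(x)V)$. In general write $x=\varphi_s(x_0)$ with $x_0\in\hat\Nn$, and let $\Phi$ be the germ attached to this trajectory. A point $y$ near $x$ has the form $\varphi_s(x')$ with $x'$ near $x_0$. By \eqref{eq: compare},
$$\beta(y)=\beta(x')=\beta(\Phi^{-1}(y)),\qquad\tau(y)=\tau(x')+c_{x'}(s)=\tau(\Phi^{-1}(y))+c_{x_0}(s).$$
So $\Phi_x:=\Phi\circ\Phi_{x_0}$ has the required properties. They show that $(\beta,\tau)$ is a local diffeomorphism at $x$, which gives uniqueness.
\end{proof}

We let $J_x\colon N_{\pi(b)}\to N_{\pi(x)}$ be the map induced by $D\Phi_x$. It depends only on $\pi(x)$, it is bounded on $\Nn$, and $J_{\varphi_s(x)}=J^s_x\circ J_x$.

\begin{lem}\label{lem: finite time}
The function $\Delta\colon\Omega\to[0,+\infty)$ is proper. There is $C>0$ such that, whenever $\Delta(x)\geq\delta_0$ and $s\geq0$,
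$$|\tau(\varphi_s(x))-\tau(x)|\,e^{mv(x)}\leq Ce^{-m\Delta(x)}.$$
In particular $|\tau|e^{mv}$ is bounded.
\end{lem}
\begin{proof}
Along a trajectory, $v$ is constant and $\Delta$ is non-decreasing. Hence $\Nn=\{\Delta<\delta_0\}$. By compactness there is $\kappa>0$ with $|G|\geq\kappa e^{mu}$ outside $\hat\Nn$. There we have $\dot\Delta\geq2\kappa^2$. So each set $\{\Delta\leq R\}$ is reached from $\overline\Nn$ in bounded time, and is therefore compact. Outside $\hat\Nn$ we also have
$$|\dot\tau|=\frac{\dot u}{2|G|}\leq\frac{e^{-mu}\,\dot u}{2\kappa}.$$
Since $m>0$, integration gives the estimate with $C=1/(2\kappa m)$.
\end{proof}

\begin{lem}\label{lem: levi}
Let $b\in\hat B$ and $D_b:=T_b\hat B\cap iT_b\hat B$. Then:
\begin{enumerate}
\item The image $\overline D_b$ of $D_b$ in $N_{\pi(b)}$ has dimension at least $n-2$.
\item $\Ll v(\xi)=\Ll u(\xi)$ for all $\xi\in D_b$.
\end{enumerate}
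\end{lem}
\begin{proof}
(1) We have $\dim_\Cc D_b\geq n-1$. Moreover $D_b\cap(\Cc b+\Cc V)=\Cc b$, because $\Cc b\subset T_b\hat B$ and $\Cc V\cap T_b\hat B=0$.

(2) The function $\tau$ vanishes on $\hat B$, so $\tau(b+\zeta\xi)=O(|\zeta|^2)$. Since $u-v=O(|\tau|^2)$ near $b$, we get $(u-v)(b+\zeta\xi)=O(|\zeta|^4)$.
\end{proof}

\section{Expansion of the holonomy}\label{sec: expansion}

\begin{proof}[Proof of Theorem \ref{thm: expansion}]
Let $\mathcal P:=\{(x,y)\in\hat\Omega\times\hat\Omega\mid\beta(x)=\beta(y)\}$. On $\mathcal P$ consider
$$F(x,y):=|\tau(x)-\tau(y)|\,e^{mv(x)}.$$
By Lemma \ref{lem: finite time}, $M:=\sup F$ is finite, and clearly $M>0$. For $0<\delta\leq M/4$ put
$$\Psi(x,y):=F(x,y)+\delta\big(e^{-\gamma\Delta(x)}+e^{-\gamma\Delta(y)}\big).$$
Both functions are invariant under the diagonal action of $\Cc^*$.

\medskip

\noindent\textbf{Step 1.} We show that $\Psi$ attains its supremum.

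Let $(x_i,y_i)$ be a maximizing sequence, and suppose that $\Delta(x_i)\to+\infty$ along a subsequence. Since $\gamma<m$, we can fix $R\geq\delta_0$ with $\delta e^{-\gamma R}>Ce^{-mR}$. For large $i$, let $x_i'$ be the point of the backward trajectory of $x_i$ where $\Delta=R$. Then $(x_i',y_i)\in\mathcal P$, and Lemma \ref{lem: finite time} gives
$$\Psi(x_i',y_i)-\Psi(x_i,y_i)\geq\delta e^{-\gamma R}-Ce^{-mR}-\delta e^{-\gamma\Delta(x_i)}.$$
The right hand side has a positive limit, which is impossible for a maximizing sequence. So $\Delta(x_i)$ is bounded, and by symmetry so is $\Delta(y_i)$. After scaling so that $v(x_i)=v(y_i)=0$, the sequence lies in a compact subset of $\mathcal P$, because $\Delta$ is proper.

Let $(x,y)$ be a maximum point and $b:=\beta(x)$. Then $F(x,y)\geq M-2\delta\geq M/2$.

\medskip

\noindent\textbf{Step 2.} We apply the second derivative test along holomorphic discs in $\mathcal P$.

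Let $\xi\in D_b$ and $a,a'\in\Cc$. For small $\zeta\in\Cc$ put $z(\zeta):=b+\zeta\xi$ and
$$x(\zeta):=\exp(a\zeta V)\,\Phi_x(z(\zeta)),\qquad y(\zeta):=\exp(a'\zeta V)\,\Phi_y(z(\zeta)).$$
By Lemma \ref{lem: chart}, we have $(x(\zeta),y(\zeta))\in\mathcal P$, $v(x(\zeta))=v(z(\zeta))$, and
$$\tau(x(\zeta))-\tau(y(\zeta))=\tau(x)-\tau(y)+(a-a')\zeta.$$
The non-holomorphic term $\tau(z(\zeta))$ has cancelled; this is why we use two points. Thus, along the disc, $\log F$ is the sum of $m\,v(z(\zeta))$ and a harmonic function. By Lemma \ref{lem: levi}, at $\zeta=0$ we have
$$\partial_\zeta\partial_{\bar\zeta}F\geq F\,\partial_\zeta\partial_{\bar\zeta}\log F=mF\,\Ll u(\xi)\geq\frac{mM}{2}|\bar\xi|^2,$$
where $\bar\xi$ denotes the image of $\xi$ in $N_{\pi(b)}$. Next, $\Delta(x(\zeta))=u(x(\zeta))-v(z(\zeta))$ and $\Ll v(\xi)\geq0$. So at $\zeta=0$,
$$\partial_\zeta\partial_{\bar\zeta}\,e^{-\gamma\Delta(x(\zeta))}\geq-\gamma e^{-\gamma\Delta(x)}\,\Ll u\big(D\Phi_x(\xi)+aV\big).$$
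Choose $a$ so as to minimize the last factor. By the definition of the quotient metric, the minimum is $|J_x\bar\xi|^2$. Choose $a'$ in the same way for $y$.

Put $A:=e^{-\gamma\Delta(x)/2}J_x$ and $A':=e^{-\gamma\Delta(y)/2}J_y$. Since $\partial_\zeta\partial_{\bar\zeta}\Psi\leq0$ at a maximum and $\gamma<m$, we obtain
\begin{equation}\label{eq: two rays}
\frac{M}{2\delta}\,|\eta|^2\leq|A\eta|^2+|A'\eta|^2\qquad\text{for all }\eta\in\overline D_b.
\end{equation}

\medskip

\noindent\textbf{Step 3.} We count dimensions.

The inequality $|A\eta|\leq\sigma_k(A)|\eta|$ holds on a subspace of codimension $k-1$, and similarly for $A'$. The intersection of these two subspaces with $\overline D_b$ has dimension at least
$$n-2-2(k-1)=n-2k\geq1.$$
So \eqref{eq: two rays} gives $\max\{\sigma_k(A),\sigma_k(A')\}^2\geq M/(4\delta)$. The theorem follows by letting $\delta\to0$.
\end{proof}

\section{Immersed submanifolds of large dimension}\label{sec: large}

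This section does not involve the foliation. It is used only for Theorem \ref{thm: index}.

\begin{defn}
Let $\Sigma$ be an immersed complex submanifold of a projective space. We say that $\Sigma$ is \emph{uniform} along a subset $\Sigma_0\subset\Sigma$ if there is $r>0$ with the following property. Every $p\in\Sigma_0$ has a neighbourhood in $\Sigma$ which, in the unitary affine chart centred at $p$, is the graph of a holomorphic map of slope at most $1$ over the ball of radius $r$ in $T_p\Sigma$.
\end{defn}

\begin{prop}\label{prop: large leaves}
Let $S\subset\Pp^n$ be finite and non-empty. Let $\Sigma$ be a non-empty immersed complex submanifold of $\Pp^n\setminus S$ of dimension $q>n/2$, which is uniform outside each neighbourhood of $S$. Let $G$ be a continuous section of $\mathcal O(m)$ on $\Pp^n$, with $m\geq1$. Then $G$ vanishes at some point of $\overline\Sigma$.
\end{prop}
\begin{proof}
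Suppose that $G$ has no zero on $\overline\Sigma$. Let $X$ be the manifold of points $[x:y]\in\Pp^{2n+1}$ with $x,y\in\hat\Sigma$. It is immersed, of dimension $2q+1$.

\medskip

\noindent\textbf{Step 1.} We construct two functions.

Let $p_1,\dots,p_\nu$ be unit vectors representing the points of $S$. On $\Pp^{2n+1}$ put
\begin{align*}
h&:=\log\|x-y\|^2-\tfrac12\log(\|x\|^2+\|y\|^2)-\tfrac12\log(\|x\|\,\|y\|),\\
f&:=\log\|x-y\|^2-\tfrac12\log(\|x\|^2+\|y\|^2)-\tfrac1{2\nu}\sum_i\log(\|x\wedge p_i\|\,\|y\wedge p_i\|).
\end{align*}
Then $f\geq h$. For $p=[x:y]$ with $x\neq y$, let $L_p:=\{[x':y']\mid x'-y'=x-y\}$. This is an open subset of a linear subspace of codimension $n$. In these coordinates on $L_p$, the first term of $h$ and of $f$ is constant and the last term is plurisuperharmonic. So, for the Fubini--Study norm,
\begin{equation}\label{eq: concave}
\Ll h(w)\leq-\tfrac12|w|^2\quad\text{and}\quad\Ll f(w)\leq-\tfrac12|w|^2\qquad\text{for }w\in TL_p,
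\end{equation}
wherever these functions are finite.

Let $\theta:=G(x)/G(y)\colon X\to\Cc^*$. By uniform continuity we can fix $A>0$ such that $\operatorname{Re}\theta>0$ on $X\cap\{h\leq-A+1\}$. Call a path in $X$ \emph{admissible} if its endpoints lie in $\{h\leq-A\}$ and $\arg\theta$ changes by more than $\pi$ in absolute value along it. For $x\in\hat\Sigma$, the loop $[x:e^{it}x]$, $0\leq t\leq2\pi$, is admissible. Let $c$ be the infimum of $\max f$ over all admissible paths. Then $-A\leq c<+\infty$.

Every admissible path has an admissible subpath which lies in $\{h\geq-A\}$ and has endpoints in $\{h=-A\}$. Indeed, only finitely many of its excursions into $\{h>-A\}$ leave $\{\operatorname{Re}\theta>0\}$, and their winding numbers do not add up to zero.

Let $X_0:=X\cap\{h\geq-A-1,\ f\leq c+1\}$. On $X_0$ the functions $h$ and $f-h$ are bounded. So $\|x\|\asymp\|y\|\asymp\|x-y\|$ there, and $\pi(x),\pi(y)$ stay away from $S$. Hence $X$ is uniform along $X_0$. Let $e_p$ be the resulting parametrization of $X$ near $p\in X_0$ by a ball in $T_pX$. It depends continuously on $p$. After shrinking the common radius, the functions $f\circ e_p$ are uniformly bounded in $C^3$.

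\medskip

\noindent\textbf{Step 2.} We show that there is $0<\eta_0\leq1$ such that no admissible path in $X_0$ has $\max f<c+\eta_0$ and $f<c$ at both endpoints.

Write $f(e_p(w))=f(p)+\ell_p(w)+Q_p(w)+O(|w|^3)$, with $\ell_p$ real linear and $Q_p$ real quadratic. Put $Q'_p:=Q_p+\frac14|\cdot|^2$. The space $T_pX\cap T_pL_p$ has complex dimension at least $2q+1-n\geq2$. By \eqref{eq: concave}, its non-zero vectors satisfy $Q_p'(w)+Q_p'(iw)<0$. Every real hyperplane in this space contains a complex line, so $Q'_p$ has at least two negative eigenvalues.

There is a uniform $0<\rho\leq1$ such that, for every unit vector $w$ with $Q'_p(w)<0$,
\begin{equation}\label{eq: descent}
f(e_p(tw))\leq f(p)+t\ell_p(w)-t^2/8,\qquad0\leq t\leq\rho.
\end{equation}
Put $\eta_0:=\rho^2/16$, and suppose that $p(s)$, $s\in[0,1]$, is a path as in the statement of this step.

Consider the triples $(s,\Pi,w)$, where $\Pi\subset T_{p(s)}X$ is a real plane on which $Q'_{p(s)}$ is negative definite, and $w\in\Pi$ is a unit vector with $\ell_{p(s)}(w)<\rho/16$. These are open conditions. For fixed $s$, the set of planes $\Pi$ is non-empty and connected, since it deformation retracts onto the Grassmannian of planes in the negative eigenspace. For fixed $(s,\Pi)$, the set of vectors $w$ is an arc or a circle. So the set of triples is connected, and hence path connected.

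Choose in it a path from a triple with $s=0$ to a triple with $s=1$, both with $\ell_{p(s)}(w)\leq0$. By \eqref{eq: descent}, the points $e_{p(s)}(\rho w)$ form a path in $\{f<c\}$. Join its ends to $p(0)$ and $p(1)$ by the segments $e_{p(s)}(tw)$, $0\leq t\leq\rho$, which also lie in $\{f<c\}$. The new path is homotopic in $X$ to the old one with fixed endpoints, so it is admissible. This contradicts the definition of $c$.

\medskip

\noindent\textbf{Step 3.} We show that there is $a>0$ with the following property. Every $p\in X_0$ with $h(p)=-A$ can be joined to a point $p'$ with $h(p')<-A$ and $f(p')<f(p)-a$, by a path in $X$ on which $|h+A|<1$ and $f<f(p)+\eta_0/2$.

By Montel's theorem the maps $e_p$ form a relatively compact family, and the required inequalities are open conditions. So it is enough to consider one limit $e$ of such maps, with $p:=e(0)$, and to find points $w$ arbitrarily close to $0$ with $h(e(w))<h(p)$ and $f(e(w))<f(p)$. The path is then the image of the segment from $0$ to $w$.

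On $L_p$ write $h=h(p)+\operatorname{Re}P+\Ll h+o(|\cdot|^2)$ near $p$, where $P$ is a holomorphic polynomial of degree at most two vanishing at $p$. By \eqref{eq: concave}, we have $h<h(p)$ on a punctured neighbourhood of $p$ in $L_p\cap\{P=0\}$. The preimage of $L_p\cap\{P=0\}$ under $e$ is an analytic germ of dimension at least $2q+1-n-1\geq1$. So it contains a non-constant holomorphic disc through $0$. On this disc $f\circ e$ is superharmonic and non-constant by \eqref{eq: concave}, so it has no local minimum. This gives the required points.

\medskip

\noindent\textbf{Step 4.} We conclude the proof.

Take an admissible path in $\{h\geq-A\}$, with endpoints in $\{h=-A\}$, on which $f<c+\min\{a,\eta_0/2\}$. Extend it at both ends by Step 3. The extensions stay in $\{\operatorname{Re}\theta>0\}$, so the new path is admissible. Its existence contradicts Step 2.
\end{proof}

\section{The saddle set}\label{sec: saddle}

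In this section we assume \PB\ and \PS.

\subsection{Basic properties of the saddle set}

Let $\Uu$ be a small forward invariant open neighbourhood of $S$, contained in the basins of the sinks, such that $\|D\varphi_s\|$ is bounded on $\Uu$ uniformly in $s\geq0$. Such neighbourhoods exist and can be taken arbitrarily small. Put
$$Z:=\Pp^n\setminus(\Nn\cup\Uu).$$
This is a compact set disjoint from $B\cup S$, and every trajectory meets it in an interval of times. The \emph{saddle set} $K$ is the set of points whose whole trajectory lies in $Z$. It is the complement of the union of $\Omega$ and the basins of the sinks, and it is a locally maximal invariant set. By compactness:
\begin{itemize}
\item[$(*)$] For every neighbourhood of $K$ there is $T>0$ such that this neighbourhood contains each point $x$ with $\varphi_{[-T,T]}(x)\subset Z$.
\end{itemize}
For $x\in\Pp^n$ we write $u_s(x)$ for the increase of $u$ along a lift of the trajectory from $x$ to $\varphi_s(x)$.

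\begin{lem}\label{lem: segments}
Let $n\geq3$ and $k:=\lfloor(n-1)/2\rfloor$. There are $0<\gamma_i<m$ with $\gamma_i\to m$, times $T_i\to+\infty$, and points $x_i$ with $\varphi_{[0,T_i]}(x_i)\subset Z$, such that
$$\sigma_k(J^{T_i}_{x_i})\geq i\,e^{\gamma_iu_{T_i}(x_i)/2}.$$
\end{lem}
\begin{proof}
Choose any $\gamma_i\uparrow m$. A trajectory from $B$ to a point of $\Omega$ consists of a part in $\Nn$, a part in $Z$, and a part in $\Uu$; the last two may be empty. The holonomy derivatives along the first and third parts are uniformly bounded, since $\|J^s\|\leq\|D\varphi_s\|$. We have $\sigma_k(A_1A_2A_3)\leq\|A_1\|\,\sigma_k(A_2)\,\|A_3\|$, and $u$ is non-decreasing on each part. So Theorem \ref{thm: expansion} gives middle parts which satisfy the inequality. Their durations tend to infinity because $Z$ is compact.
\end{proof}

\begin{lem}\label{lem: leafwise}
If the backward trajectory of $x$ stays in a compact subset of $\Pp^n\setminus(B\cup S)$, then $D\varphi_{-s}$ is bounded on $T_x\Ff$ for $s\geq0$.
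\end{lem}
\begin{proof}
Let $U(t)$ be the restriction of $u$ to an orbit of $V$. In the $t$-plane, the generator of the flow is $W=\varrho\nabla U$ with $\varrho>0$. The form $\alpha:=*dU$ descends to the leaves of $\Ff$, and its kernel outside $B\cup S$ is $\Rr W$. By Cartan's formula, its Lie derivative along $W$ is $\iota_Wd\alpha=4\varrho\,U_{t\bar t}\,\alpha$. The coefficient is a continuous positive function on $\Pp^n\setminus(B\cup S)$, because $U_{t\bar t}=\Ll u(V)$. So $D\varphi_{-s}$ contracts $T\Ff/\Rr W$ exponentially. Since $W$ is invariant, the component along $W$ is bounded by a convergent geometric series.
\end{proof}

We use the following standard facts on a locally maximal hyperbolic set $K$ of a smooth flow; they are the stable manifold theorem and the in-phase theorem \cite{FH19}. The local weak unstable manifolds of points of $K$, of a fixed small size, form a compact family of $C^1$ discs. A point whose backward trajectory stays close enough to $K$ lies in such a disc of half that size. A tangent vector at a point of a weak unstable manifold is tangent to it if and only if its backward iterates are bounded. Otherwise, these iterates grow exponentially modulo the tangent space of the manifold.

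\begin{lem}\label{lem: unstable}
Assume that $K$ is a non-empty hyperbolic set whose unstable bundle has constant rank. Then:
\begin{enumerate}
\item $N|_K=N^u\oplus N^s$, where $N^u$ and $N^s$ are invariant complex subbundles which are uniformly expanded and contracted by $J^s$, respectively. We put $j:=\operatorname{rank}_\Cc N^u$.
\item The weak unstable manifold $\Sigma$ of a point of $K$ is an immersed complex submanifold of $\Pp^n\setminus S$ of dimension $j+1$.
\item $\Sigma$ is uniform outside each neighbourhood of $S$, and $\overline\Sigma\cap B=\emptyset$.
\end{enumerate}
\end{lem}
\begin{proof}
The backward trajectories of points of $\Sigma$ converge to $K$. So $\Sigma$ misses $S$, and it misses the open neighbourhood $\Omega$ of $B$.

By Lemma \ref{lem: leafwise}, we have $T\Ff\subset T\Sigma$. The quotient $T\Sigma/T\Ff$ is the set of vectors in $N$ whose iterates under $J^{-s}$ are bounded. It is a complex subspace, because $J^{-s}$ is complex linear. Thus $\Sigma$ has complex tangent spaces, and so it is a complex manifold. On $K$, let $N^u$ be this quotient, and let $N^s$ be the image of the stable bundle. Then $N^s=\{\eta\mid J^s\eta\to0\}$ is also complex. This proves (1) and (2).

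For $x\in\Sigma\setminus\Uu$, the whole backward trajectory of $x$ lies in $Z$. By $(*)$, there is $T$ independent of $x$ such that the backward trajectory of $\varphi_{-T}(x)$ stays close to $K$. So a neighbourhood of $x$ in $\Sigma$, of uniform size, lies in the image under $\varphi_T$ of a local weak unstable disc. These images form a compact family of $C^1$ discs. Since $\Uu$ can be taken arbitrarily small, (3) follows.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm: main}]
The functions
$$a_s(x):=\log\|\Lambda^kJ^s_x\|-\frac{km}{2}\,u_s(x)$$
form a continuous subadditive cocycle on $\Pp^n\setminus S$. Let $x_i,T_i,\gamma_i$ be as in Lemma \ref{lem: segments}. We have $\|\Lambda^kJ\|\geq\sigma_k(J)^k$, and $\dot u$ is bounded. Hence
$$\liminf_{i\to+\infty}\frac{a_{T_i}(x_i)}{T_i}\geq-\lim_{i\to+\infty}\frac{k(m-\gamma_i)}{2}\cdot\frac{u_{T_i}(x_i)}{T_i}=0.$$
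Let $\mu$ be a weak limit of the normalized time measures on the segments $\varphi_{[0,T_i]}(x_i)$. It is invariant and supported in $Z$, so it is supported in $K$.

Fix $s>0$. For $0\leq r<s$, cut $[0,T_i]$ at the times $r,r+s,r+2s,\dots$ and apply subadditivity. Averaging over $r$ gives
$$a_{T_i}(x_i)\leq\frac1s\int_0^{T_i-s}a_s(\varphi_r(x_i))\,dr+C_s,$$
with $C_s$ independent of $i$. Therefore $\int a_s\,d\mu\geq0$ for all $s>0$. By Kingman's subadditive ergodic theorem \cite{Kin68}, $\lim a_s/s$ exists almost everywhere and has non-negative integral. So it is non-negative for some ergodic component of $\mu$. By Oseledets' theorem \cite{Ose68}, for this component the limit equals $\chi_1+\dots+\chi_k-km/2$ times the mean of $\dot u$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: index}]
By Theorem \ref{thm: main}, $K\neq\emptyset$. Let $\Sigma$ be as in Lemma \ref{lem: unstable}. The section $G$ of $\mathcal O(m)$ has no zero on $\overline\Sigma$. So Proposition \ref{prop: large leaves} gives $2(j+1)\leq n$.

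For the other inequality, extend the splitting $N^u\oplus N^s$ continuously to a neighbourhood of $K$. By hyperbolicity, we may choose $s_0>0$ and shrink the neighbourhood so that $J^{-s_0}$ maps a cone field around $N^s$ into itself and expands its vectors. Consider a segment of trajectory in this neighbourhood, and pull back the space $N^s$ from its final point. We obtain a complex subspace of codimension $j$ on which the holonomy derivative along the segment is uniformly bounded. Hence $\sigma_{j+1}$ is uniformly bounded on such segments.

By $(*)$, every segment in $Z$ lies in this neighbourhood, apart from initial and final parts of bounded duration. So $\sigma_{j+1}$ is uniformly bounded on all segments in $Z$. By Lemma \ref{lem: segments}, $\sigma_k$ is not. Thus $j\geq k\geq(n-2)/2$, and we conclude that $n=2j+2$.
\end{proof}

\end{document}
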